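# Limit theorems for stationary FIGARCH processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the scaling limits of partial sums of a stationary FIGARCH process with positive intercept and memory parameter $d\in(0,1)$. The returns satisfy a functional central limit theorem with normalisation $\sqrt{n\log n}$. For every $p\in(0,2)$, the centred sums of their $p$-th absolute powers converge to a stable Lévy process of index $\min\{1+d,2/p\}$, with a logarithmic correction at $p=2/(1+d)$. In particular, fractional Brownian motion never appears as a limit. This answers, in the negative, two questions of Douc, Roueff and Soulier. The proofs rest on a Markovian lift by the shift semigroup, whose invariant measures are labelled by the intercept.

## 1. Introduction

### 1.1. Overview

The FIGARCH model of Baillie, Bollerslev and Mikkelsen [1] is a standard description of persistent volatility. Given i.i.d. innovations $(z_t)_{t\in\mathbb Z}$ with mean zero and variance one, the returns $r_t$ and their conditional variances $h_t$ solve
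$$
r_t=\sqrt{h_t}\,z_t,\qquad h_t=\omega+\sum_{j\ge1}a_j\,r_{t-j}^2. \tag{1.1}
$$
Here $\omega>0$, and the coefficients satisfy $\sum_j a_j=1$ and $a_j\sim c_a j^{-1-d}$ for some $d\in(0,1)$. Thus (1.1) is a discrete stochastic Volterra equation with multiplicative noise and a kernel of critical mass. Every stationary solution has $\mathbb E[r_0^2]=\infty$.

The model was designed to have long memory, but it has been unclear in what sense it does. Douc, Roueff and Soulier [8] constructed stationary solutions under the condition
$$
\sum_j a_j\log a_j+\mathbb E[z_0^2\log z_0^2]>0, \tag{1.2}
$$
and asked the following in [8, Section 4, Problem (iii)].

1. Does $n^{-1/2}\sum_{t\le n\tau}r_t$ converge to Brownian motion?
2. For $p\in[1,2)$, does $n^{-H}\sum_{t\le n\tau}(|r_t|^p-\mathbb E|r_0|^p)$ converge to fractional Brownian motion for some $H>1/2$?

Earlier limit theorems concern other regimes. Giraitis, Kokoszka and Leipus [10] prove a central limit theorem for the squares when $\sum_ja_j<1$ and the fourth moment is finite. Giraitis, Surgailis and Škarnulis [11] construct long memory solutions with finite fourth moment, which requires $\omega=0$. Stable limits for finite-order GARCH models follow from the theory of regularly varying sequences [2, 5]. In that theory the index of the limit equals the tail index of the summands. For FIGARCH this turns out to be false when $p<2/(1+d)$.

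### 1.2. Methodology and results

We answer both questions for every stationary solution, without assuming (1.2). Theorem 4.1 gives a constant $\mathfrak c_1\in(0,\infty)$ such that
$$
\frac1{\sqrt{n\log n}}\sum_{t\le n\tau}r_t\Longrightarrow\sqrt{\omega\mathfrak c_1}\,B_\tau,
$$
where $B$ is a Brownian motion. Our main result, Theorem 4.2, states that
$$
\frac1{b_n}\sum_{t\le n\tau}\big(|r_t|^p-\mathbb E|r_0|^p\big)\Longrightarrow L_\tau,
\qquad
b_n=\begin{cases}n^{1/(1+d)},&0<p<\frac2{1+d},\\[2pt] n^{1/(1+d)}\log n,&p=\frac2{1+d},\\[2pt] n^{p/2},&\frac2{1+d}<p<2,\end{cases}
$$
in the sense of finite-dimensional distributions. The limit $L$ is a stable Lévy process of index $\min\{1+d,2/p\}$ with positive jumps. So the fluctuations exceed $\sqrt n$, but their increments are asymptotically independent.

The method comes from the work of Bianchi, Bonaccorsi, Cañadas and Friesen [3] on stochastic Volterra equations. They lift the equation to a Markov process driven by a semigroup $S$, for instance the shift. The invariant measures are labelled by the limit $S_\infty$ of the semigroup, and a Volterra–Gronwall inequality with a kernel of mass less than one gives polynomial contraction. They deduce a central limit theorem when the contraction exponent exceeds one.

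For (1.1) the lifted state is a curve, and $S_\infty$ returns its intercept. The kernel has mass exactly one, so the smallness condition of [3] fails. We recover it for fractional moments on long blocks of time. The resulting contraction exponent is essentially $d<1$, outside the Gaussian regime of [3].

The family of invariant measures explains the limit. In a sample of length $n$, the largest bursts of squared returns have total mass $\Sigma$ of order $n$. At time $k$ after such a burst, the lifted curve is locally flat at height $\omega+c_a\Sigma k^{-1-d}$, and the process is close to the equilibrium with this intercept. The excess intercept persists for a time $\Sigma^{1/(1+d)}$. This is long enough to dominate the fluctuations and short enough to appear as a jump.

The closest precedent for this mechanism is the work of Surgailis [17] and Honda [14] on bounded functions of linear processes. There a single large innovation plays the role of the burst. In (1.1) the bursts are generated by the dynamics, and their influence passes through a random propagator.

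Several other ideas are borrowed. The block estimate adapts the fractional moment method for pinning models [6]. The tail estimates are of Kesten–Goldie type [16, 12]. We prove them by a good-$\lambda$ inequality [4] and a Choquet–Deny argument. The use of a stopped mass martingale to locate large values follows Junk and Lacoin [15]. The final step is a martingale approximation in the manner of Gordin [13].

### 1.3. Structure of the work

Section 2 introduces the lift and proves the contraction estimate. Section 3 gives the probability of a large burst. These two sections are preparatory. The limit theorems are proved in Section 4 and illustrated in Section 5. Two elementary lemmas are collected in the appendix.

### 1.4. Notation

We set $\alpha=1+d$, $\epsilon_t=z_t^2$ and $\mathcal F_t=\sigma(z_s:s\le t)$. For a sequence $y$ and $\gamma>0$, let $\|y\|_\gamma=(\sum_k|y(k)|^\gamma)^{1/\gamma}$. The symbol $\lesssim$ denotes an inequality up to a constant that depends on the model and on fixed exponents. We often use $(x+x')^\gamma\le x^\gamma+x'^\gamma$ for $x,x'\ge0$ and $\gamma\le1$. Finally,
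$$
\psi(x)=\sqrt{1+x^2}-1\asymp\min\{x^2,|x|\}.
$$

## 2. Markovian lift

### 2.1. Framework

The following conditions are in force throughout.

**Assumption A.**

(a) $\omega>0$, $a_j>0$ for all $j\ge1$, $\sum_ja_j=1$, and $a_j\sim c_aj^{-\alpha}$ with $c_a>0$ and $\alpha\in(1,2)$.

(b) The $z_t$ are i.i.d. with $\mathbb E z_0=0$, $\mathbb Ez_0^2=1$ and $\mathbb Ez_0^4<\infty$. The support of $\epsilon_0$ contains a half-line.

(c) Equation (1.1) has an a.s. finite solution such that $(h_t,z_t)_{t\in\mathbb Z}$ is strictly stationary.

Condition (b) covers Gaussian innovations and Student innovations with more than four degrees of freedom. Condition (c) is needed to pose the questions of Section 1.1, and it holds under (1.2) by [8].

Let $\mathcal V$ be the cone of nonnegative convergent sequences $y=(y(k))_{k\ge1}$. Put $Sy(k)=y(k+1)$, $\Xi y=y(1)$, $S_\infty y=\lim_ky(k)$ and $a=(a_k)_{k\ge1}$. The *lift* started at $y_0=y\in\mathcal V$ is the Markov chain
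$$
y_t=Sy_{t-1}+X_t\,a,\qquad X_t=\epsilon_th_t,\qquad h_t=\Xi y_{t-1}. \tag{2.1}
$$
Its mild form is
$$
y_t=S^ty+\sum_{s=1}^tX_s\,S^{t-s}a. \tag{2.2}
$$
We indicate the initial curve by writing $h^y_t$, $X^y_t$ or $\mathbb P_y$. Without such an indication, $h_t$ and $X_t=r_t^2$ refer to the stationary solution. That solution satisfies (2.1) with $y_t=\omega+\sum_{j\ge0}X_{t-j}S^ja$, and $S_\infty y_t=\omega$ by dominated convergence.

The chain is linear in $y$. For $s\le t$ define
$$
H_{s,t}=\sum_{k\ge0}\ \sum_{s=t_0<\dots<t_k=t}\ \prod_{i=1}^k\epsilon_{t_{i-1}}a_{t_i-t_{i-1}},\qquad Y_{s,t}=\epsilon_tH_{s,t},
$$
so that $H_{t,t}=1$. Iterating (2.2) gives
$$
h^y_t=\sum_{s=1}^ty(s)H_{s,t},\qquad X^y_t=\sum_{s=1}^ty(s)Y_{s,t}. \tag{2.3}
$$

### 2.2. Contraction estimate and limit distributions

**Proposition 2.1.** *For every $\gamma\in(0,1)$ and $s\le t$,*
$$
\mathbb E[H_{s,t}^\gamma]+\mathbb E[Y_{s,t}^\gamma]\lesssim(1+t-s)^{-\alpha\gamma}.
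$$
*Consequently, for deterministic $y,y'\in\mathcal V$,*
$$
\mathbb E|h^y_t-h^{y'}_t|^\gamma\lesssim\sum_{s=1}^t|y(s)-y'(s)|^\gamma(1+t-s)^{-\alpha\gamma}. \tag{2.4}
$$

*Proof.* Since $\mathbb E[Y_{s,t}^\gamma]=\mathbb E[\epsilon_0^\gamma]\,\mathbb E[H_{s,t}^\gamma]$, it suffices to treat $Y$. By Jensen's inequality we may assume $\alpha\gamma>1$. Set
$$
V_m=\sum_{1\le s\le t\le m}Y_{s,t},\qquad\Lambda_m=\sum_{1\le s\le t\le m}s^{-\alpha/2}\,Y_{s,t}\,(m+1-t)^{-\alpha/2}.
$$

*Step 1.* The stationary solution has $y_0\ge\omega$, so (2.3) gives $\sum_{t=1}^mX_t\ge\omega V_m$. Hence $\sum_{j=m+1}^{2m}a_jX_{-j}\gtrsim m^{-\alpha}V'_m$, where $V_m'$ has the law of $V_m$. The left-hand side tends to zero a.s., because $h_0<\infty$. Thus $m^{-\alpha}V_m\to0$ in probability.

*Step 2.* The numbers $u_k=\mathbb EY_{0,k}$ form the renewal sequence of $(a_j)$. Under Assumption A(a), the local renewal theorem [7, Theorem B] states that $u_k\sim ck^{d-1}$ with $c>0$. Therefore
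$$
\sum_{t=s}^mu_{t-s}(m+1-t)^{-\alpha/2}\lesssim(m+1-s)^{d-\alpha/2}.
$$
Since $\alpha=1+d$, it follows that $\sup_m\mathbb E\Lambda_m<\infty$. It also follows that, for $\delta\le1/2$, the terms of $\Lambda_m$ with $s\le\delta m$ have total mean $\lesssim\delta^{1-\alpha/2}$. By symmetry, so do those with $m+1-t\le\delta m$. The remaining terms sum to at most $(\delta m)^{-\alpha}V_m$. By Step 1, $\Lambda_m\to0$ in probability. As $\Lambda_m$ is bounded in $L^1$, we obtain $\mathbb E\Lambda_m^\gamma\to0$.

*Step 3.* Let $I_j=\{jm+1,\dots,(j+1)m\}$, and let $\Lambda^{(j)}$ be the copy of $\Lambda_m$ built on $I_j$. For $t\in I_i$ and $s\in I_j$ with $i<j$, put $k=(i+1)m+1-t$ and $l=s-jm$. Then
$$
s-t=k+l-1+(j-i-1)m\ge(j-i)\sqrt{kl}.
$$
Hence $a_{s-t}\le C_a(j-i)^{-\alpha}(kl)^{-\alpha/2}$, where $C_a=\sup_jj^\alpha a_j$.

Define $Q_j=\sum_{t\in I_j}((j+1)m+1-t)^{-\alpha/2}Y_{1,t}$. Decomposing each path at its first point in $I_j$ gives
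$$
Q_0\le\Lambda^{(0)},\qquad Q_j\le C_a\Lambda^{(j)}\sum_{i<j}(j-i)^{-\alpha}Q_i\quad(j\ge1).
$$
Since $\Lambda^{(j)}$ is independent of $Q_0,\dots,Q_{j-1}$, we obtain the Volterra inequality
$$
\mathbb EQ_j^\gamma\le\mathbb E[\Lambda_m^\gamma]\,\mathbb 1_{\{j=0\}}+\sum_{i<j}\rho(j-i)\,\mathbb EQ_i^\gamma,\qquad\rho(k)=C_a^\gamma\,\mathbb E[\Lambda_m^\gamma]\,k^{-\alpha\gamma}.
$$
By Step 2 we can fix $m$ with $\|\rho\|_1<1$. Lemma A.1 then gives $\mathbb EQ_j^\gamma\lesssim(1+j)^{-\alpha\gamma}$. Since $Y_{1,t}\le m^{\alpha/2}Q_j$ for $t\in I_j$, the first claim follows. The second follows from (2.3). $\square$

In particular, $\bar h_t=\sum_{s\le t}H_{s,t}$ has finite moments of every order less than one.

**Corollary 2.2.** *For every $y\in\mathcal V$, possibly random, $h_t^y-(S_\infty y)\bar h_t\to0$ in probability. The stationary solution of (1.1) is $h_t=\omega\bar h_t$. For $\gamma\in(1/\alpha,1)$, the chain started from the constant curve $\omega$ satisfies $h^\omega_t\le h_t$ and*
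$$
\mathbb E(h_t-h_t^\omega)^\gamma+\mathbb E(X_t-X_t^\omega)^\gamma\lesssim t^{1-\alpha\gamma}. \tag{2.5}
$$

*Proof.* Put $w=S_\infty y$. For $J<t$,
$$
|h_t^y-w\bar h_t|\le\sup_{s>J}|y(s)-w|\;\bar h_t+(w+\|y\|_\infty)\sum_{s\le J}H_{s,t}.
$$
Let $t\to\infty$, using Proposition 2.1, and then let $J\to\infty$. This proves the first claim. For the stationary solution, the law of $h_t-\omega\bar h_t$ does not depend on $t$, so this variable vanishes. Finally, $h_t-h_t^\omega=\omega\sum_{s\le0}H_{s,t}$, which gives (2.5). $\square$

### 2.3. Weak-type and martingale inequalities

For the chain (2.1), define
$$
N_\gamma=\Big(\sum_{t\ge1}X_t^\gamma\Big)^{1/\gamma},\qquad W_t=\|y_t\|_1.
$$
Let $\gamma\in(1/\alpha,1)$ and $\|y\|_\gamma<\infty$. Proposition 2.1 and (2.2) give
$$
\mathbb E_yN_\gamma^\gamma\lesssim\|y\|_\gamma^\gamma,\qquad\|y_t\|_\gamma^\gamma\lesssim\|y\|_\gamma^\gamma+\sum_{s=1}^t(1+t-s)^{1-\alpha\gamma}X_s^\gamma. \tag{2.6}
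$$
We have $W_t-W_{t-1}=(\epsilon_t-1)h_t$, so $W$ is a nonnegative martingale. Moreover, $h_t\le W_{t-1}$ and $X_t\le W_t$. Since $\sum_tX_t<\infty$ a.s., (2.2) shows that $W_t\to0$ a.s. Doob's inequality gives
$$
\mathbb P_y\big(\sup_tX_t>x\big)\le\|y\|_1/x. \tag{2.7}
$$

**Lemma 2.3.** *For $\gamma\in(1/\alpha,1)$ and $x>0$,*
$$
\mathbb P_y(N_\gamma>x)\lesssim\frac{\|y\|_1}x+\frac{\|y\|_\gamma^2}{x^2}.
$$

*Proof.* Let $\delta\in(0,1)$ and $x\ge x_0:=\|y\|_\gamma/\delta$. Let $T$ be the first $t$ with $\sum_{s\le t}X_s^\gamma>x^\gamma$. Suppose that $T<\infty$ and $\max_{s\le T}X_s\le\delta x$. Then $\sum_{s\le T}X_s^\gamma\le2x^\gamma$. Separating the last $J$ terms in (2.6), we get
$$
\|y_T\|_\gamma^\gamma\lesssim(J\delta^\gamma+J^{1-\alpha\gamma})x^\gamma.
$$
By the strong Markov property and (2.6), the conditional probability of $\{\sum_{s>T}X_s^\gamma>x^\gamma\}$ is then $\lesssim J\delta^\gamma+J^{1-\alpha\gamma}$. Put $\lambda=3^{1/\gamma}$, and choose $J$ and then $\delta$ so that this probability is at most $\lambda^{-2}$. With (2.7), we obtain
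$$
\mathbb P_y(N_\gamma>\lambda x)\le\frac{\|y\|_1}{\delta x}+\lambda^{-2}\,\mathbb P_y(N_\gamma>x),\qquad x\ge x_0.
$$
Iteration from $x_0$ proves the claim for $x\ge x_0$. For $x<x_0$ it is trivial. $\square$

Reversing time in the definition of $H_{s,0}$ shows that
$$
\bar h_0\ \text{ has the law of }\ 1+N_1\ \text{ under }\mathbb P_a. \tag{2.8}
$$
Since $N_1\le N_\gamma$ and $\epsilon_0$ is independent of $h_0$, Lemma 2.3 gives
$$
\mathbb P(h_0>x)+\mathbb P(X_0>x)\lesssim1/x,\qquad x>0. \tag{2.9}
$$

**Lemma 2.4.** *Let $\theta\in(1/2,1)$ and $|f(x)-f(x')|\le|x-x'|^\theta$. Let $(w_t)$ be nonnegative and finitely supported. Then the stationary solution satisfies*
$$
\mathbb E\psi\Big(\sum_tw_t\big(f(X_t)-\mathbb Ef(X_0)\big)\Big)\lesssim\sum_s\lambda_s^{1/\theta},\qquad\lambda_s=\sum_{t\ge s}w_t(1+t-s)^{-\alpha\theta}.
$$
*If $\alpha\theta>1$, the right-hand side is $\lesssim\sum_tw_t^{1/\theta}$.*

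*Proof.* Let $X^{[s]}$ be obtained from $X$ by replacing $\epsilon_s$ with $0$. Then $X_t-X_t^{[s]}=h_sY_{s,t}$ for $t\ge s$. By Proposition 2.1, the variable
$$
B_s=\sum_{t\ge s}w_t\,\mathbb E\big[f(X_t)-f(X_t^{[s]})\,\big|\,\mathcal F_s\big]
$$
satisfies $|B_s|\lesssim\lambda_sX_s^\theta$. Since $X^{[s]}$ does not depend on $z_s$, the martingale differences of $\sum_tw_tf(X_t)$ are $B_s-\mathbb E[B_s|\mathcal F_{s-1}]$. Their sum converges in $L^1$ to the centred variable, because $\bigcap_s\mathcal F_s$ is trivial. Now apply Lemma A.2 and (2.9). The last claim is Young's convolution inequality. $\square$

## 3. The probability of a large burst

In this section we fix $q\in(1/\alpha,1]$ and $\gamma\in(1/\alpha,q)$.

### 3.1. A change of measure

Put $C_0=\sup_{k'\ge k}a_{k'}/a_k$. Let $\mathcal C$ be the set of nonzero $y\ge0$ with $\|y\|_\gamma<\infty$ and $y(k')\le C_0y(k)$ for all $k'\ge k$. It contains $a$ and $\mathbb 1_{[1,m]}$, and the chain preserves $\mathcal C\cup\{0\}$. Define
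$$
\mathcal K_K=\{y\in\mathcal C:\ \|y\|_1\ge1,\ \|y\|_\gamma\le K\}.
$$
On $\mathcal K_K$ we have $y(k)\le C_0Kk^{-1/\gamma}$, so $\mathcal K_K$ is compact in $\ell^1$. The inequality $\|y\|_1\le\|y\|_\infty^{1-\gamma}\|y\|_\gamma^\gamma$ gives a constant $c_K>0$ with
$$
y(1)\ge c_K\quad\text{and}\quad\|y\|_1\le K\qquad\text{for }y\in\mathcal K_K. \tag{3.1}
$$
Let $\widetilde{\mathbb P}_y$ be the law with density $W_t/W_0$ with respect to $\mathbb P_y$ up to each time $t$. Let $T_x=\inf\{t:W_t>x\}$.

**Lemma 3.1.** *Suppose that $y\in\mathcal C$ and $\|y\|_\gamma^2\le x\|y\|_1$, and write $T=T_x$. Then*
$$
\mathbb E_y[W_T^2;T<\infty]\lesssim x\|y\|_1,\qquad\widetilde{\mathbb P}_y(T<\infty)=1,\qquad\widetilde{\mathbb P}_y(y_T/x\notin\mathcal K_K)\lesssim K^{-1/2}.
$$

*Proof.* The hypothesis implies $\|y\|_1\le\|y\|_\gamma\le x$. Put $e_n=\sum_{t\le n}\mathbb E_y[h_t^2;T\ge t]$. Then
$$
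\mathbb E_yW_{T\wedge n}^2=\|y\|_1^2+\operatorname{Var}(\epsilon_0)\,e_n<\infty.
$$
Choose $D\ge1$ with $4\mathbb E[\epsilon_0^2;\epsilon_0>D]\le\operatorname{Var}(\epsilon_0)/2$. If $W_{T\wedge n}>2Dx$, then $T\le n$, $\epsilon_T>D$ and $W_T\le2X_T$. Hence
$$
\mathbb E_yW_{T\wedge n}^2\le2Dx\|y\|_1+\tfrac12\operatorname{Var}(\epsilon_0)\,e_n\le2Dx\|y\|_1+\tfrac12\mathbb E_yW_{T\wedge n}^2.
$$
This proves the first claim and the uniform integrability of $(W_{T\wedge n})_n$. Since $W_t\to0$, we get $\mathbb E_y[W_T;T<\infty]=\|y\|_1$, which is the second claim.

For large $K$, (2.6) and Lemma 2.3 give
$$
\mathbb P_y(T<\infty,\ \|y_T\|_\gamma>Kx)\lesssim\|y\|_1/(Kx).
$$
The third claim follows from this, the first claim and the Cauchy–Schwarz inequality. $\square$

### 3.2. Tail asymptotics

We write $y\rightsquigarrow0$ if $y\in\mathcal C$ and $\|y\|_\gamma^2/\|y\|_1\to0$.

**Proposition 3.2.** *There is $\mathfrak c_q\in(0,\infty)$ such that $\mathbb P_y(N_q>1)/\|y\|_1\to\mathfrak c_q$ as $y\rightsquigarrow0$.*

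*Proof. Step 1: test functionals.* Let $X_{(1)}\ge X_{(2)}\ge\cdots$ be the decreasing rearrangement of $(X_t)_{t\ge1}$. Fix $J\in\mathbb N$, $\beta>0$ and a Lipschitz function $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$. For nonzero $y\ge0$ with $\|y\|_\gamma<\infty$, define
$$
N^*=\sum_{j\le J}(X_{(j)}-\beta)_+^q,\qquad G(y)=\mathbb E_y\chi(N^*),\qquad\phi(y)=G(y)/\|y\|_1,
$$
and put $G(0)=0$. Constants in Steps 1–3 may depend on $J$, $\beta$ and $\chi$.

The functional $\chi(N^*)$ is $q$-Hölder for the supremum norm and vanishes if $\sup_tX_t\le\beta$. By (2.7) we have $\phi\le1/\beta$. Since $|X^y-X^{y'}|\le X^{|y-y'|}$, (2.7) also gives
$$
|G(y)-G(y')|\lesssim\varepsilon^q(\|y\|_1+\|y'\|_1)+\|y-y'\|_1/\varepsilon,\qquad\varepsilon>0.
$$
Hence there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$ such that
$$
|\phi(y)-\phi(y')|\le\varpi\big(\|y-y'\|_1/\|y\|_1\big). \tag{3.2}
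$$

Deleting entries $X_t\le\beta$ does not change $N^*$. If $T$ is a stopping time and $X_t\le\beta$ for all $t<T$, it follows that
$$
\big|G(y)-\mathbb E_y[G(y_T);T<\infty]\big|\le\mathbb P_y(T<\infty,\ X_T>\beta). \tag{3.3}
$$

By (3.2) and the Arzelà–Ascoli theorem, there are $\delta_n\downarrow0$ such that $\phi(\delta_n\,\cdot)\to\phi^*$ pointwise, and uniformly on each $\mathcal K_K$. The limit satisfies (3.2). For $T=1$, the right-hand side of (3.3) is $\lesssim\|y\|_1^2$. Applying this to $\delta_ny$, dividing by $\delta_n$ and passing to the limit gives $\phi^*(y)=\widetilde{\mathbb E}_y\phi^*(y_1)$.

*Step 2: $\phi^*$ is constant on $\mathcal C$.* Fix $y\in\mathcal C$ and $\lambda>0$. Under $\widetilde{\mathbb P}_y$, the process $\phi^*(\lambda y_t)$ is a bounded martingale. It has a limit $\ell_\lambda$, and the conditional variances of its increments tend to zero a.s.

Apply Lemma 3.1 along integers $x\to\infty$. By Fatou's lemma, the event that $y_{T_x}/x\in\mathcal K_K$ infinitely often has probability at least $1-O(K^{-1/2})$. In view of (3.1), there are therefore a.s. a constant $c>0$ and times $t_n\to\infty$ such that
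$$
s_n:=y_{t_n}(1)\ge cW_{t_n}.
$$
The conditional variance of the increment following $t_n$ is at least
$$
c\int e\,\big|\phi^*\big(\lambda(Sy_{t_n}+e\,s_na)\big)-\phi^*(\lambda y_{t_n})\big|^2\,\mathbb P(\epsilon_0\in\mathrm de).
$$
By (3.2), the functions $e\mapsto\phi^*(\lambda(Sy_{t_n}+e\,s_na))$ are equicontinuous on $[1,\infty)$. They therefore converge to $\ell_\lambda$ at each $e\ge1$ in the support of $\epsilon_0$, and so at every large $e$. Using (3.2) again, we obtain for all large $e$
$$
\limsup_n|\phi^*(\lambda e\,s_na)-\ell_\lambda|\le\varpi\big(1/(ec)\big). \tag{3.4}
$$

Compare (3.4) for the pairs $(\lambda,e)$ and $(1,\lambda e)$, and let $e\to\infty$. This gives $\ell_\lambda=\ell_1$ a.s., and taking expectations yields $\phi^*(\lambda y)=\phi^*(y)$. In particular, $\phi^*(\lambda a)=\phi^*(a)$ for all $\lambda>0$. Now (3.4) gives $\ell_1=\phi^*(a)$ a.s. Hence $\phi^*(y)=\phi^*(a)=:c^*$.

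*Step 3: convergence of $\phi$.* Take $T=T_x$ in (3.3), with $x=\delta_n\le\beta$. If $\|y\|_\gamma^2\le x\|y\|_1$, Lemma 3.1 gives $|\phi(y)-\widetilde{\mathbb E}_y\phi(y_T)|\lesssim x$. Therefore
$$
\limsup_{y\rightsquigarrow0}|\phi(y)-c^*|\lesssim\delta_n+\sup_{\mathcal K_K}|\phi(\delta_n\,\cdot)-c^*|+K^{-1/2}.
$$
Letting $n\to\infty$ and then $K\to\infty$ shows that $\phi(y)\to c^*$.

*Step 4: conclusion.* Let $\underline c$ and $\overline c$ be the lower and upper limits of $\mathbb P_y(N_q>1)/\|y\|_1$ as $y\rightsquigarrow0$. They are finite by Lemma 2.3. By linearity, the corresponding limits for $\{N_q>x\}$ are $\underline c/x$ and $\overline c/x$.

Since $X_{(j)}\le j^{-1/\gamma}N_\gamma$, we have
$$
0\le N_q^q-N^*\lesssim J\beta^q+J^{1-q/\gamma}N_\gamma^q,
$$
with a constant independent of $J$ and $\beta$. Given $\varepsilon\in(0,1)$, choose $J$ and $\beta$ such that $N_q^q-N^*>\varepsilon$ implies $N_\gamma>1/\varepsilon$. Choose $\chi$ with $\mathbb 1_{[1+\varepsilon,\infty)}\le\chi\le\mathbb 1_{(1,\infty)}$. Step 3 and Lemma 2.3 give
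$$
\overline c\,(1+2\varepsilon)^{-1/q}-O(\varepsilon)\le c^*\le\underline c.
$$
Hence $\underline c=\overline c$.

For positivity, take $K$ so large that the last probability in Lemma 3.1 is at most $1/2$, and take $x>1/c_K$. Then
$$
\mathbb P_y(T_x<\infty,\ y_{T_x}/x\in\mathcal K_K)\ge\|y\|_1/(2Kx).
$$
On this event, $X_{T_x+1}>1$ whenever $\epsilon_{T_x+1}\ge1$. Thus $\underline c>0$. $\square$

Taking $y=a/x$ shows that $\mathfrak c_q=\lim_{x\to\infty}x\,\mathbb P_a(N_q>x)$, so $\mathfrak c_q$ does not depend on $\gamma$. By (2.8), $x\mathbb P(h_0>x)\to\omega\mathfrak c_1$. Conditioning on $\epsilon_0$ and using (2.9) for domination, we obtain
$$
x\,\mathbb P(X_0>x)\longrightarrow\omega\mathfrak c_1. \tag{3.5}
$$

## 4. Limit theorems

### 4.1. Law of large numbers and central limit theorem

**Theorem 4.1.** *Suppose that Assumption A holds. Then $(n\log n)^{-1}\sum_{t\le n}r_t^2\to\omega\mathfrak c_1$ in probability, and*
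$$
\Big(\frac1{\sqrt{n\log n}}\sum_{t=1}^{\lfloor n\tau\rfloor}r_t\Big)_{\tau\ge0}\Longrightarrow\big(\sqrt{\omega\mathfrak c_1}\,B_\tau\big)_{\tau\ge0}
$$
*in the Skorokhod space, where $B$ is a standard Brownian motion.*

*Proof.* Put $l=n\log n$ and fix $\theta\in(1/\alpha,1)$. Apply Lemma 2.4 with $f(x)=l^\theta\min\{x/l,1\}$ and $w=l^{-\theta}\mathbb 1_{[1,n]}$. It shows that $\sum_{t\le n}\min\{X_t/l,1\}$ minus its mean tends to zero in probability, since $n/l\to0$. By (3.5), the mean is
$$
\frac nl\int_0^l\mathbb P(X_0>x)\,\mathrm dx\longrightarrow\omega\mathfrak c_1.
$$
By (2.9), $\mathbb P(\max_{t\le n}X_t>x)\lesssim n/x$. Taking $x=l$ removes the truncation and proves the first claim. Integrating the same bound gives $\mathbb E\max_{t\le n}|r_t|\lesssim\sqrt n$.

The rescaled sums are thus martingales whose largest jump on each bounded interval tends to zero in $L^1$. Their quadratic variation at time $\tau$ tends to $\omega\mathfrak c_1\tau$ in probability. These two conditions imply the stated convergence by [9, Theorem 7.1.4(a)]. $\square$

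### 4.2. Stable limit theorem

Let $p\in(0,2)$ and $q=p/2$. We distinguish three cases. Below, $\mathrm B$ denotes the beta function.

| Case | $b_n$ | $\kappa$ | $\theta$ | $A$ |
|---|---|---|---|---|
| (i) $q<1/\alpha$ | $n^{1/\alpha}$ | $\alpha$ | $1$ | $q\,(c_a/\omega)^{1/\alpha}\,\mathbb E[X_0^q]\;\mathrm B(1-\frac1\alpha,\frac1\alpha-q)$ |
| (ii) $q=1/\alpha$ | $n^{1/\alpha}\log n$ | $\alpha$ | $1$ | $q\,(c_a/\omega)^{1/\alpha}\,\mathbb E[X_0^q]$ |
| (iii) $q>1/\alpha$ | $n^q$ | $1/q$ | $q$ | $1$ |

In each case $\kappa\in(1,2)$. Put $\vartheta=\omega\mathfrak c_\theta A^\kappa>0$, and let $L$ be the Lévy process with
$$
\mathbb E\,e^{i\lambda L_\tau}=\exp\Big(\tau\int_0^\infty(e^{i\lambda x}-1-i\lambda x)\,\kappa\vartheta\,x^{-1-\kappa}\,\mathrm dx\Big).
$$

**Theorem 4.2.** *Suppose that Assumption A holds, and let $U_n=\sum_{t=1}^n(|r_t|^p-\mathbb E|r_0|^p)$. Then the finite-dimensional distributions of $(U_{\lfloor n\tau\rfloor}/b_n)_{\tau\ge0}$ converge to those of $L$.*

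By the convergence of types theorem, no normalisation of $U_n$ has a nondegenerate Gaussian limit. Together with Theorem 4.1, this gives the following.

**Corollary 4.3.** *Under Assumption A, the sequence $n^{-1/2}\sum_{t\le n}r_t$ is not tight. There are no $p\in(0,2)$ and $H$ for which $n^{-H}U_{\lfloor n\tau\rfloor}$ converges to a nondegenerate fractional Brownian motion.*

The rest of this section proves Theorem 4.2. We use blocks of length $m=\lceil n^\eta\rceil$, where $\eta>0$ is sufficiently small in terms of $d$ and $p$. Given $\eta$, we choose $\gamma\in(\max\{q,1/\alpha\},1)$ sufficiently close to one.

### 4.3. Independent blocks

For $1\le t\le m$, let $\Delta_t=X_t-X_t^\omega\ge0$. Define
$$
v=\sum_{t=1}^mX_t^\omega S^{m-t}a,\qquad\bar v=\sum_{t=1}^mX_tS^{m-t}a\ \ge\ v,
$$
and
$$
R=\Big(\sum_{t=1}^m(X_t^\omega)^\theta\Big)^{1/\theta},\qquad\xi_1=A\,(R/n)^{1/\kappa}.
$$
The variables $v$, $R$ and $\xi_1$ depend only on $\epsilon_1,\dots,\epsilon_m$. Let $\xi_i$ be obtained from $\xi_1$ by shifting the innovations by $(i-1)m$. Then the $\xi_i$ are i.i.d.

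The next lemma shows that the boundaries of a block are negligible.

**Lemma 4.4.** *We have*
$$
\mathbb E\big(\|\bar v\|_\gamma/n\big)^\gamma+\mathbb E\Big(\sum_{t\le m}\Delta_t/n\Big)^\gamma=o(m/n). \tag{4.1}
$$
*In case (iii), also*
$$
\mathbb E\psi\big(\|\bar v\|_q^q/n^q\big)+\mathbb E\psi\Big(\sum_{t\le m}\Delta_t^q/n^q\Big)=o(m/n). \tag{4.2}
$$

*Proof.* For every $\gamma'\in(1/\alpha,1)$,
$$
\|\bar v\|_{\gamma'}^{\gamma'}\lesssim\sum_{t=1}^m(m+1-t)^{1-\alpha\gamma'}X_t^{\gamma'}. \tag{4.3}
$$
Together with (2.5), this bounds the left-hand side of (4.1) by a multiple of $n^{-\gamma}m^{2-\alpha\gamma}$. This is $o(m/n)$ once $\eta(\alpha\gamma-1)>1-\gamma$.

For the first term of (4.2), use (4.3) with $\gamma'=q$. Apply Lemma 2.4 with exponent $q$, $f(x)=x^q$ and $w_t=n^{-q}(m+1-t)^{1-\alpha q}\mathbb 1_{[1,m]}(t)$. The centred sum contributes $\sum_tw_t^{1/q}=o(m/n)$. Its mean contributes $O(m^2n^{-2q})$, which is $o(m/n)$ for small $\eta$ because $q>1/2$.

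For the second term, we have $\psi(x)\lesssim|x|^{\gamma/q}$. Minkowski's inequality and (2.5) give the bound
$$
n^{-\gamma}\Big(\sum_{t\le m}t^{(1-\alpha\gamma)q/\gamma}\Big)^{\gamma/q}\lesssim\frac mn\,n^{1-\gamma}\,m^{-\gamma(\alpha-1/q)}.
$$
Since $\alpha>1/q$, this is $o(m/n)$ for $\gamma$ close to one. $\square$

**Lemma 4.5.** *Put $x_n=A(m^3/n)^{1/\kappa}$. Then $\frac nmx_n^2\to0$ and, with a constant independent of $\eta$,*
$$
\frac nm\mathbb P(\xi_1>x)\lesssim x^{-\kappa},\qquad x\ge x_n. \tag{4.4}
$$
*Moreover, the finite-dimensional distributions of $\sum_{i\le n\tau/m}(\xi_i-\mathbb E\xi_i)$ converge to those of $L$.*

*Proof.* The first claim holds for small $\eta$ because $\kappa<2$.

Start the chain at $y=\omega\mathbb 1_{[1,m]}$. It has $X_t^y=X_t^\omega$ for $t\le m$, and its state at time $m$ is $v$. Hence $N_\theta^\theta=R^\theta+R'^\theta$, where $R'$ is the value of $N_\theta$ for the chain restarted from $v$.

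Fix $\gamma'\in(1/\alpha,\theta)$ independently of $\eta$. Then $\|y\|_1=\omega m$ and $\|y\|_{\gamma'}\le\omega m^2$. Lemma 2.3 gives $\mathbb P(R>u)\lesssim m/u$ for $u\ge m^3$, which is (4.4). Proposition 3.2, applied to $y/(xn)$, gives
$$
\frac nm\,\mathbb P_y(N_\theta>xn)\longrightarrow\frac{\omega\mathfrak c_\theta}x,\qquad x>0.
$$

We claim that $\mathbb P(R'>\varepsilon n)=o(m/n)$ for each $\varepsilon>0$. If $\theta=1$, then $N_1\le N_\gamma$ and (2.6) give
$$
\mathbb P(R'>\varepsilon n\,|\,\mathcal F_m)\lesssim_\varepsilon(\|v\|_\gamma/n)^\gamma.
$$
If $\theta=q$, Lemma 2.3 with exponent $q$ gives
$$
\mathbb P(R'>\varepsilon n\,|\,\mathcal F_m)\lesssim_\varepsilon\min\Big\{1,\frac{\|v\|_1}n+\frac{\|v\|_q^2}{n^2}\Big\}\lesssim(\|v\|_\gamma/n)^\gamma+\psi\big(\|v\|_q^q/n^q\big).
$$
The claim follows from Lemma 4.4. Consequently, $\frac nm\mathbb P(\xi_1>x)\to\vartheta x^{-\kappa}$ for all $x>0$.

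Let $\varphi(x)=e^{i\lambda x}-1-i\lambda x$, so that $|\varphi'(x)|\lesssim\min\{x,1\}$ for $x\ge0$. By (4.4), dominated convergence and $\frac nmx_n^2\to0$,
$$
\frac nm\,\mathbb E\varphi(\xi_1)=\int_0^\infty\varphi'(x)\,\frac nm\mathbb P(\xi_1>x)\,\mathrm dx\longrightarrow\int_0^\infty\varphi(x)\,\kappa\vartheta\,x^{-1-\kappa}\,\mathrm dx.
$$
Also $\mathbb E\xi_1\lesssim x_n$ by (4.4), so $\frac nm(\mathbb E\xi_1)^2\to0$. Hence $\frac nm(\mathbb Ee^{i\lambda(\xi_1-\mathbb E\xi_1)}-1)$ has the same limit. Independence completes the proof. $\square$

### 4.4. The response to a burst

For curves $y\ge\omega$ and $v\ge0$, define
$$
\Gamma_k(y,v)=\mathbb E\big[(X_k^{y+v})^q-(X_k^y)^q\big],\qquad\Gamma(y,v)=\sum_{k\ge1}\Gamma_k(y,v).
$$
When $y$ and $v$ are random, they are held fixed in this expectation. For $\gamma'\in[q,1]$,
$$
0\le(h+x)^q-h^q\lesssim\min\{x^q,x^{\gamma'}\},\qquad h\ge\omega,\ x\ge0. \tag{4.5}
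$$
Since $h_k^y\ge\omega$, (2.4) and (4.5) give
$$
\Gamma(y,v)\lesssim\|v\|_{\gamma'}^{\gamma'}\qquad\text{for }\gamma'\in(1/\alpha,1),\ \gamma'\ge q. \tag{4.6}
$$

Fix $\gamma_0\in(\max\{q,1/\alpha\},1)$ independently of $\eta$. Suppose that $v(k)\lesssim xk^{-\alpha}$ for all $k$. Then (2.4) gives $\mathbb E(h_k^v)^{\gamma_0}\lesssim(xk^{-\alpha})^{\gamma_0}$. By (4.5) and Jensen's inequality,
$$
\Gamma_k(y,v)\lesssim\min\{(xk^{-\alpha})^q,(xk^{-\alpha})^{\gamma_0}\}. \tag{4.7}
$$
Summing over $k$ bounds $\Gamma(y,v)$ by a multiple of $x^{1/\alpha}$ in case (i), and of $x^{1/\alpha}\log(e+x)$ in case (ii). In both cases,
$$
\Gamma(y,v)/b_n\lesssim\max\{(x/n)^{1/\alpha},(x/n)^\gamma\}. \tag{4.8}
$$

Let $y^\circ=S^my_0$, where $y_0$ is the stationary lifted state. It is independent of the block curve $v$ from Section 4.3. The next lemma makes precise that, after a burst, the chain passes through the family of equilibria.

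**Lemma 4.6.** *In cases (i) and (ii), there is $C$ independent of $\eta$ such that*
$$
\limsup_{n\to\infty}\frac nm\,\mathbb E\psi\big(\Gamma(y^\circ,v)/b_n-\xi_1\big)\le C\eta^\alpha.
$$

*Proof. Step 1: reduction.* Here $R=\sum_{t\le m}X_t^\omega$, so $v(k)\lesssim Rk^{-\alpha}$. Let $\delta\in(0,1)$. By (4.8) and (4.4), the event $\{R\notin[\delta n,n/\delta]\}$ contributes $\lesssim\delta^{2/\alpha-1}+\delta^{1-\gamma}$ to the upper limit. This vanishes as $\delta\to0$.

By (4.1), there are $\varepsilon_n\to0$ with $\mathbb P(\|v\|_\gamma>\varepsilon_nn)=o(m/n)$. The integrand is bounded on $\{R\le n/\delta\}$. It therefore remains to consider
$$
E_n=\{\delta n\le R\le n/\delta,\ \|v\|_\gamma\le\varepsilon_nn\},\qquad\mathbb P(E_n)\lesssim m/(\delta n).
$$
We condition on $\epsilon_1,\dots,\epsilon_m$ and write $\mathbb E'$ for the expectation over $y^\circ$ and an independent copy of the innovations. All $o(1)$ terms below are uniform on $E_n$.

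*Step 2: local equilibrium.* Put $s_k=c_aRk^{-\alpha}$. We claim that, uniformly in $k\ge m\log n$,
$$
\mathbb E'\big|h_k^{y^\circ+v}-(\omega+s_k)\bar h_k\big|^\gamma=o(1)\,(1+s_k)^\gamma. \tag{4.9}
$$
By (2.3), the difference equals
$$
\sum_{j=1}^k(y^\circ(j)-\omega)H_{j,k}+\sum_{j=1}^k(v(j)-s_k)H_{j,k}-(\omega+s_k)\sum_{j\le0}H_{j,k}.
$$
We bound the $\gamma$-th moments using Proposition 2.1. The first sum contributes $O(m^{1-\alpha\gamma})$, since $\mathbb E(y^\circ(j)-\omega)^\gamma\lesssim m^{1-\alpha\gamma}$. The last contributes $O((1+s_k)^\gamma k^{1-\alpha\gamma})$. We split the middle sum into three ranges.

- For $j\le k/2$, the contribution is $\lesssim k^{-\alpha\gamma}(\|v\|_\gamma^\gamma+ks_k^\gamma)=o(1)s_k^\gamma$, because $\|v\|_\gamma/R\le\varepsilon_n/\delta$.
- For $k/2<j\le k-\sqrt k$, we have $v(j)\lesssim s_k$. The contribution is $\lesssim s_k^\gamma k^{(1-\alpha\gamma)/2}$.
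- For $j>k-\sqrt k$, we have $v(j)=s_k(1+o(1))$, because $k/m\to\infty$ and $a_j\sim c_aj^{-\alpha}$.

This proves (4.9). The same estimate holds with $v$ and $s_k$ replaced by zero. Set $F(s)=\mathbb E[X_0^q]\big((1+s/\omega)^q-1\big)$. Since $h_0=\omega\bar h_0$ and $q<\gamma$, we conclude that
$$
\mathbb E'|\Gamma_k(y^\circ,v)-F(s_k)|=o(1)\,(1+s_k)^q,\qquad k\ge m\log n. \tag{4.10}
$$

*Step 3: summation.* Both $\Gamma_k(y^\circ,v)$ and $F(s_k)$ are $\lesssim\min\{s_k^q,s_k^{\gamma_0}\}$. Fix $J\ge1$.

- For $m\log n\le k\le Jn^{1/\alpha}$, the errors in (4.10) sum to $o(b_n)$.
- The terms with $k>Jn^{1/\alpha}$ sum to at most $C_\delta J^{1-\alpha\gamma_0}b_n$, which is negligible as $J\to\infty$.
- The terms with $k<m\log n$ sum to $o(b_n)$ in case (i). In case (ii) they sum to $\lesssim R^{1/\alpha}\log(m\log n)$, which is $\lesssim\eta\,b_n\xi_1$ for large $n$.

It remains to compute $\sum_kF(s_k)$. In case (i), comparison with an integral gives
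$$
\sum_kF(s_k)=\mathbb E[X_0^q]\Big(\frac{c_aR}\omega\Big)^{1/\alpha}\int_0^\infty\big((1+u^{-\alpha})^q-1\big)\,\mathrm du+O(R^q).
$$
After substituting $x=u^{-\alpha}$ and integrating by parts, the integral equals $q\,\mathrm B(1-\frac1\alpha,\frac1\alpha-q)$. In case (ii),
$$
\sum_kF(s_k)=\mathbb E[X_0^q]\Big(\frac{c_aR}\omega\Big)^{1/\alpha}\frac{\log n}\alpha+O(n^{1/\alpha}).
$$
In both cases the sum is $b_n(\xi_1+o(1))$.

Thus, on $E_n$, we have $|\Gamma(y^\circ,v)/b_n-\xi_1|\le C\eta\,\xi_1+\zeta_n$, where $\zeta_n\ge0$ and $\mathbb E'\zeta_n=o(1)$. Since $\psi(\zeta_n)\le\zeta_n$, the term $\zeta_n$ contributes $o(1)\mathbb P(E_n)=o(m/n)$. By (4.4), $\frac nm\mathbb E\psi(C\eta\,\xi_1)\lesssim\eta^\alpha+o(1)$. $\square$

### 4.5. Proof of Theorem 4.2

*Step 1: martingale approximation.* Define
$$
B_1=\sum_{t=1}^mX_t^q+\Gamma(y^\circ,\bar v),
$$
and let $B_i$ be its shift by $(i-1)m$. These variables are integrable by (4.6) and (4.3). Since $y_m=y^\circ+\bar v$, the Markov property shows that $\mathbb E[X_{m+k}^q|\mathcal F_m]-\Gamma_k(y^\circ,\bar v)$ is $\mathcal F_0$-measurable. Hence
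$$
D_i:=B_i-\mathbb E[B_i|\mathcal F_{(i-1)m}]=\sum_{t>(i-1)m}\big(\mathbb E[X_t^q|\mathcal F_{im}]-\mathbb E[X_t^q|\mathcal F_{(i-1)m}]\big).
$$
Put $M=\lfloor n\tau/m\rfloor$ and $n'=Mm$. Telescoping gives
$$
U_{n'}-\sum_{i=1}^MD_i=\sum_{t=1}^{n'}\big(\mathbb E[X_t^q|\mathcal F_0]-\mathbb EX_t^q\big)-\sum_{t>n'}\big(\mathbb E[X_t^q|\mathcal F_{n'}]-\mathbb E[X_t^q|\mathcal F_0]\big).
$$

Since $X^\omega$ is independent of $\mathcal F_0$, (4.5) and (2.5) bound the $L^1$-norm of the first sum by $O(n^{2-\alpha\gamma})$. The second sum equals $\Gamma'-\mathbb E[\Gamma'|\mathcal F_0]$, where $\Gamma'$ is $\Gamma(y^\circ,\bar v)$ for a block of length $n'$. By (4.6) and (4.3), its $L^1$-norm is also $O(n^{2-\alpha\gamma})$.

As $\alpha(2-\alpha)<1$, we have $2-\alpha\gamma<1/\alpha$ for $\gamma$ close to one. Moreover, $\mathbb E|U_{\lfloor n\tau\rfloor}-U_{n'}|\lesssim m$ and $b_n\ge n^{1/\alpha}$. Therefore
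$$
\mathbb E\Big|U_{\lfloor n\tau\rfloor}-\sum_{i=1}^MD_i\Big|=o(b_n). \tag{4.11}
$$

*Step 2: comparison with the independent blocks.* We show that
$$
\limsup_{n\to\infty}\frac nm\,\mathbb E\psi(B_1/b_n-\xi_1)\le C\eta^\alpha \tag{4.12}
$$
with $C$ independent of $\eta$.

In case (iii), (4.6) gives
$$
0\le B_1-b_n\xi_1\lesssim\sum_{t\le m}\Delta_t^q+\|\bar v\|_q^q,
$$
and (4.12) follows from (4.2).

In cases (i) and (ii), write
$$
B_1=\sum_{t\le m}X_t^q+\Gamma(y^\circ,v)+\Gamma(y^\circ+v,\bar v-v).
$$
The middle term is compared with $b_n\xi_1$ in Lemma 4.6. For the last term, $(\bar v-v)(k)\lesssim k^{-\alpha}\sum_t\Delta_t$. Hence (4.8) and (4.1) give
$$
\mathbb E\psi\big(\Gamma(y^\circ+v,\bar v-v)/b_n\big)\lesssim\mathbb E\Big(\sum_{t\le m}\Delta_t/n\Big)^\gamma=o(m/n).
$$

For the first term in case (i), fix $\mu\in(\alpha,\min\{2,1/q\})$. Since $\mathbb EX_0^{q\mu}<\infty$,
$$
\mathbb E\psi\Big(\sum_{t\le m}X_t^q/b_n\Big)\lesssim m^\mu n^{-\mu/\alpha}=o(m/n)
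$$
for small $\eta$.

In case (ii), apply Lemma 2.4 with exponent $1/\alpha$ and $w=b_n^{-1}\mathbb 1_{[1,m]}$. We have $b_n\lambda_s\lesssim\log(2m)$ for $|s|\le m$, and $b_n\lambda_s\le m/|s|$ for $s<-m$. Adding the contribution of the mean gives
$$
\mathbb E\psi\Big(\sum_{t\le m}X_t^q/b_n\Big)\lesssim\frac{m\log^\alpha(2m)}{b_n^\alpha}+\frac{m^2}{b_n^2}=\frac mn\big(\eta^\alpha+o(1)\big).
$$
This proves (4.12).

*Step 3: conclusion.* The variable $\xi_i$ is $\mathcal F_{im}$-measurable and independent of $\mathcal F_{(i-1)m}$. Apply Lemma A.2(b) to $B_i/b_n-\xi_i$. Together with (4.11) and (4.12), it gives
$$
\limsup_{n\to\infty}\mathbb E\psi\Big(\frac{U_{\lfloor n\tau\rfloor}}{b_n}-\sum_{i\le n\tau/m}(\xi_i-\mathbb E\xi_i)\Big)\le C\tau\eta^\alpha
$$
for every $\tau\ge0$. By Lemma 4.5, the approximating sums converge to $L$ for every small $\eta$, and $L$ does not depend on $\eta$. Letting $\eta\to0$ proves the theorem. $\square$

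## 5. The FIGARCH model

**Example 5.1.** In the FIGARCH$(0,d,0)$ model,
$$
a_j=\frac{d(1-d)\cdots(j-1-d)}{j!},\qquad c_a=\frac d{\Gamma(1-d)},
$$
so Assumption A(a) holds. For Gaussian innovations, (b) holds as well, and [8] gives (c) for $d$ close to one. The theorems apply to every $d$ for which a stationary solution exists. They also apply to FIGARCH models of higher order whose coefficients $a_j$ are all positive.

Absolute returns always fall under case (i). Thus $n^{-1/(1+d)}\sum_{t\le n}(|r_t|-\mathbb E|r_0|)$ has a $(1+d)$-stable limit, although $|r_0|$ has tail index two by (3.5).

**Remark 5.2.** For $p<1$, the variables $|r_t|^p$ have finite variance. Their covariances cannot be absolutely summable, since this would give $U_n=O_{\mathbb P}(\sqrt n)$. So these sequences have long memory in the covariance sense, while the scaling limit of their sums has independent increments. The exponent $1/(1+d)$ is decreasing in $d$.

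**Remark 5.3.** Theorem 4.2 concerns finite-dimensional distributions, which is enough to answer the second question of Section 1.1. We do not claim tightness in a path space. The support condition in Assumption A(b) is used in Step 2 of Proposition 3.2, and we have not treated bounded innovations.

## Appendix A. Auxiliary estimates

**Lemma A.1.** *Let $\nu>1$, $0\le\rho(k)\le Ck^{-\nu}$ for $k\ge1$, and $\|\rho\|_1<1$. Suppose that $e_j\ge0$ and $e_j\le C\mathbb 1_{\{j=0\}}+\sum_{i<j}\rho(j-i)e_i$. Then $e_j\lesssim(1+j)^{-\nu}$.*

*Proof.* Iteration gives $e_j\le C\sum_{n\ge1}\rho^{*n}(j)$ for $j\ge1$. In a sum of $n$ terms equal to $j$, one term is at least $j/n$. Hence $\rho^{*n}(j)\le n\|\rho\|_1^{n-1}C(j/n)^{-\nu}$, which is summable in $n$. $\square$

**Lemma A.2.**

(a) *The function $\psi$ is even and convex. It satisfies $\psi(x+x')\lesssim\psi(x)+\psi(x')$, and $\psi(x)\lesssim|x|^\mu$ for $\mu\in[1,2]$.*

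(b) *If the integrable variables $B_i$ are adapted to $(\mathcal G_i)$, then*
$$
\mathbb E\psi\Big(\sum_{i\le M}\big(B_i-\mathbb E[B_i|\mathcal G_{i-1}]\big)\Big)\lesssim\sum_{i\le M}\mathbb E\psi(B_i).
$$

(c) *If $\zeta\ge0$ satisfies $\mathbb P(\zeta>x)\lesssim1/x$ and $\theta\in(1/2,1)$, then $\mathbb E\psi(\lambda\zeta^\theta)\lesssim\lambda^{1/\theta}$ for all $\lambda>0$.*

*Proof.* Part (a) is immediate. Since $|\psi'|\le1$ and $0\le\psi''\le1$, we have $\psi(x+x')\le\psi(x)+\psi'(x)x'+C\psi(x')$. By induction, $\mathbb E\psi(\sum_iD_i)\lesssim\sum_i\mathbb E\psi(D_i)$ for martingale differences $D_i$. Part (a) and Jensen's inequality then give (b). For (c),
$$
\mathbb E\psi(\lambda\zeta^\theta)\lesssim\lambda^{1/\theta}\int_0^\infty\psi'(u)\,u^{-1/\theta}\,\mathrm du,
$$
and the integral is finite because $1<1/\theta<2$. $\square$
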